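\documentclass[11pt]{article}
\usepackage{amssymb, mathtools, amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ml}{Martin-L\"{o}f }
\newcommand{\pz}{$\Pi^0_1$\ }
\newcommand{\lce}{left-c.e.\ }
\newcommand{\rce}{right-c.e.\ }
\newcommand{\BLP}{Barmpalias and Lewis-Pye }
\newcommand{\KS}{Ku{\v{c}}era and Slaman }

\title{Restricted halting probabilities from a single Solovay test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\BLP proved that the probability $\Omega_U(X)$ that a universal prefix-free machine outputs a member of a nonempty \pz set $X$ is a \ml random \lce real. Their proof combines a limit theorem on rates of convergence, obtained with movable markers, with a decanter argument. Later work has simplified the first ingredient. We give a short proof which needs neither. It rests on one estimate, which comes from a greedy Solovay test with no markers, levels or injury. The limit theorem, and with it the classification of the differences of random \lce reals, is a second quick consequence of the same estimate.
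\end{abstract}

\section{Introduction}
A prefix-free machine $U$ whose input bits are supplied by a fair coin halts with some probability $\Omega_U$. Chaitin \cite{Chaitin} showed that this number is \ml random when $U$ is universal. If we count only the computations whose output belongs to a given set $X$, we obtain the restricted halting probability
\[
\Omega_U(X)=\sum_{U(\sigma)\downarrow\in X}2^{-|\sigma|}.
\]
For a nonempty computably enumerable (c.e.) set $X$, its randomness follows easily from Chaitin's theorem. The case where $X$ has a c.e.\ complement was open for about a decade.

\begin{prob}[Miller and Nies {\cite[Question 8.10]{MN}}]\label{prob}
Let $U$ be universal. Must $\Omega_U(X)$ be \ml random for every nonempty \pz set $X$?
\end{prob}

The answer is sensitive to the meaning of universality, so we fix it here.

\begin{defi}[Universality]
A prefix-free machine $U$ is universal if from an index of any prefix-free machine $M$ one can compute a string $\sigma$ such that $U(\sigma\tau)\simeq M(\tau)$ for all strings $\tau$.
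\end{defi}

For machines which are merely optimal there is a counterexample, due to Figueira, Stephan and Wu \cite{FSW}. Nor can \pz be relaxed to $\Delta^0_2$, by Becher, Figueira, Grigorieff and Miller \cite{BFGM}.

\subsection{The theorem on restricted halting probabilities}
By a \emph{monotone approximation} to a real we mean a computable nondecreasing sequence of rationals which converges to it. A real is \emph{left-c.e.} if it has such an approximation, and \emph{right-c.e.} if its negative does. From now on, \emph{random} means \ml random. Our main purpose is to give a simple proof of the following solution to Problem \ref{prob}.

\begin{thm}[\BLP\cite{BLP}]\label{main}
For every universal prefix-free machine $U$ and every nonempty \pz set $X$, the real $\Omega_U(X)$ is \lce and random.
\end{thm}

The obstacle is that the natural approximation to $\Omega_U(X)$ counts, at stage $s$, some weight on outputs which will later leave $X$. We show that this error is negligible compared with the weight which any one fixed member of $X$ has still to receive. Both assertions of the theorem follow at once.

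\subsection{Differences of random \lce reals}
In \cite{BLP}, Theorem \ref{main} is reached through a theory of differences of \lce reals. We do not need that theory for Theorem \ref{main}, but our method gives its main results as well.

\begin{thm}[\BLP\cite{BLP}]\label{limit}
Let $(\alpha_s)$, $(\beta_s)$ be monotone approximations to $\alpha$, $\beta$, where $\alpha$ is random. Then the ratios $r_s=(\beta-\beta_s)/(\alpha-\alpha_s)$ converge to a finite limit $r$.
\end{thm}

\begin{thm}[\BLP\cite{BLP}]\label{diff}
Let $\alpha,\beta,r$ be as in Theorem \ref{limit}, and let $q$ be rational.
\begin{enumerate}[\hspace{0.5cm}(a)]
\item If $q>r$, then $q\alpha-\beta$ is \lce and random.
\item If $q<r$, then $q\alpha-\beta$ is \rce and random.
\item If $q=r$, then $q\alpha-\beta$ is not random.
\end{enumerate}
Moreover, $r>0$ if $\beta$ is random.
\end{thm}

A random real cannot be both \lce and right-c.e., since it would then be computable. So (a) and (b) determine $r$ independently of the approximations. For random $\beta$ they show that the two thresholds of \cite{BLP},
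\begin{align*}
\DD(\alpha,\beta)&=\inf\{q\in\mathbb{Q}^+ : q\alpha-\beta\text{ is left-c.e.}\},\\
\DD^{\ast}(\alpha,\beta)&=\sup\{q\in\mathbb{Q}^+ : q\alpha-\beta\text{ is right-c.e.}\},
\end{align*}
are both equal to $r$.\footnote{The arXiv version of \cite{BLP} displays the reciprocal of $r_s$ in its limit formula. The example $\beta=2\alpha$ shows that $r_s$ is the ratio which matches the definition of $\DD$.} The case $q=1$ classifies the differences $\alpha-\beta$.

\subsection{Background}
The only results which our proofs take from the literature are Chaitin's theorem, stated above, and the basic properties of randomness listed next. All of them can be found in \cite{DH}.

\subsubsection{Tests for randomness}
A \ml test is a sequence of uniformly effectively open sets of reals, the $k$th of which has measure at most $2^{-k}$. A real is random if, for each such test, it lies outside some member. A Solovay test is an effective enumeration of intervals with rational endpoints and finite total length. A real is random if and only if it lies in only finitely many members of each Solovay test. Here it makes no difference whether the intervals contain their endpoints, or whether we allow finite unions of intervals as members. Random reals are not computable, and their nonzero rational multiples are random.

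\subsubsection{Two facts about \lce reals}
If a computable sequence of rationals converges to $\gamma$ and almost all of its terms are at most $\gamma$, then $\gamma$ is left-c.e.: discard the exceptions and take running maxima. We use this without further comment. The second fact is also classical, and we include the usual proof.

\begin{lem}[Demuth \cite{Demuth}]\label{sum}
If $\alpha,\beta$ are \lce and $\alpha$ is random, then $\alpha+\beta$ is \lce and random.
\end{lem}
\begin{proof}
Take monotone approximations $(\alpha_s)$, $(\beta_s)$. Their sum shows that $\alpha+\beta$ is left-c.e. Let $(J_i)$ be a Solovay test of open intervals. For each $i$, search for an $s$ with $\alpha_s+\beta_s\in J_i$, and on finding one enumerate $[\alpha_s,\alpha_s+|J_i|]$. This is again a Solovay test. If $\alpha+\beta\in J_i$, then the search succeeds and the new interval contains $\alpha$. So this happens for only finitely many $i$.
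\end{proof}

\subsubsection{Earlier proofs and sources of ideas}
The proof of Theorem \ref{main} in \cite{BLP} has two main constructions. A Solovay test with movable markers gives Theorem \ref{limit}. A decanter with infinitely many levels, feeding a \ml test with finite injury, shows that $\Omega_U(X)$ is not both \rce and random. These are combined using results of Rettinger and Zheng \cite{RZ} and of Downey, Hirschfeldt and Nies \cite{DHN}.

Miller \cite{Miller} gave a shorter proof of Theorem \ref{limit}. Andreev and Shen \cite{AS} derived it from Bishop's upcrossing inequality, for which they gave a geometric proof, and Titov \cite{Titov} extended it beyond the \lce reals. These simplifications concern the first construction. We know of no earlier proof of Theorem \ref{main} which avoids the decanter or the limit theorem.

Our test is a modification of the one used by \KS\cite{KS}, which lays scaled copies of the increments of one real to the right of the approximation to another (see also the account in \cite{AS}). The new step is to let each copy overlap all sufficiently old ones, which gives Lemma \ref{key}(a) below. The use of a single member of $X$ as the source of randomness is taken from \cite{BLP}. The device in Section \ref{sec:limit} of looking back to the last stage at which a sequence was at least as high also occurs in Miller's proof.

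\section{Overview}
We deduce all three theorems from the following lemma, which is proved in Section \ref{sec:key}. Think of $w_t$ as a weight which is present at the stages $s$ with $a(t)\le s\le t$, although we may only learn of it at stage $t$.

\begin{lem}\label{key}
Let $(\alpha_s)$ be a monotone approximation to a random real $\alpha$, and let $(w_t)$ be a computable sequence of nonnegative rationals with finite sum.
\begin{enumerate}[\hspace{0.5cm}(a)]
\item If $a:\Nat\to\Nat$ is computable and $\lim_t a(t)=\infty$, then
\[
W(s):=\sum_{t\,:\,a(t)\le s\le t}w_t\ =\ o(\alpha-\alpha_s)\qquad\text{as }s\to\infty.
\]
\item $\sum_{t\ge s}w_t=O(\alpha-\alpha_s)$.
\end{enumerate}
\end{lem}

The function $a$ need not be monotone, and need not tend to infinity at a computable rate. Clause (b) is the theorem of \KS\cite{KS}, in the form given in \cite{Miller}. We reprove it along the way, but Theorem \ref{main} uses only (a).

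\subsection{Proof of Theorem \ref{main}}
Identify outputs with natural numbers, and write $m(n)=\Omega_U(\{n\})$ and $\gamma=\Omega_U(X)$. Fix $x\in X$ and let $\alpha=m(x)$.

We first recall why $\alpha$ is random. Apply universality to the machine which has the same domain as $U$ and always outputs $x$, obtaining a string $\sigma$. The $U$-programs for $x$ which extend $\sigma$ have total weight $2^{-|\sigma|}\Omega_U$, and the total weight of the other programs for $x$ is left-c.e. So $\alpha$ is random by Chaitin's theorem and Lemma \ref{sum}.

Choose uniformly computable monotone approximations $(m_s(n))_s$ to the reals $m(n)$, with $m_s(n)=0$ for $s<n$ and $m_s(n)\geq 0$ always. Let $X_0\supseteq X_1\supseteq\cdots$ be uniformly computable sets with intersection $X$. Put
\[
\alpha_s=m_s(x),\qquad \gamma_s=\sum_{n\in X_s}m_s(n).
\]
Then $(\gamma_s)$ is a computable sequence of rationals, and $\gamma_s\to\gamma$ by dominated convergence. We apply Lemma \ref{key}(a) to
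\[
w_t=\sum_{n\in X_t\setminus X_{t+1}}m_t(n),\qquad
a(t)=\min\big((X_t\setminus X_{t+1})\cup\{t\}\big).
\]
Both are computable. Since each number leaves the approximation at most once, we have $\sum_t w_t\le\sum_n m(n)\le1$ and $a(t)\to\infty$.

Suppose that $n\in X_s\setminus X$ and $m_s(n)>0$. Then $n\le s$, and $n\in X_t\setminus X_{t+1}$ for some $t\ge s$. For this $t$ we have $a(t)\le s\le t$ and $m_s(n)\le m_t(n)$. Hence $\sum_{n\in X_s\setminus X}m_s(n)\le W(s)$. It follows that, for all sufficiently large $s$,
\begin{equation}\label{eq:main}
\gamma-\gamma_s
=\sum_{n\in X}\big(m(n)-m_s(n)\big)-\sum_{n\in X_s\setminus X}m_s(n)
\ \ge\ (\alpha-\alpha_s)-W(s)\ \ge\ \frac{\alpha-\alpha_s}{2}.
\end{equation}
Thus $\gamma_s-\alpha_s/2\le\gamma-\alpha/2$ for almost all $s$, so $\gamma-\alpha/2$ is left-c.e. By Lemma \ref{sum}, the real $\gamma=\alpha/2+(\gamma-\alpha/2)$ is \lce and random.\qed

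The same proof applies to any nonempty Boolean combination $X$ of c.e.\ sets. Such a set has a computable approximation in which each number changes at most $k$ times, for some fixed $k$. The only differences are that $\sum_t w_t\le k$ and that the equality in \eqref{eq:main} becomes $\ge$.

\subsection{Proof of Theorem \ref{limit}}\label{sec:limit}
The ratios $r_s$ are nonnegative, and they are bounded by Lemma \ref{key}(b) applied to the increments of $(\beta_s)$. It therefore suffices to show that $\limsup_s r_s\le q$ for each rational $q>\liminf_s r_s$. Put $\gamma_s=\beta_s-q\alpha_s$ and $\gamma=\beta-q\alpha$, so that
\begin{equation}\label{eq:sign}
\gamma-\gamma_s=(r_s-q)(\alpha-\alpha_s).
\end{equation}
Let $w_t=|\gamma_{t+1}-\gamma_t|$, which is summable. Let $a(t)$ be the least $s\le t+1$ such that $\gamma_u<\gamma_{t+1}$ whenever $s\le u\le t$. By \eqref{eq:sign} and the choice of $q$, there are arbitrarily large $u$ with $\gamma_u>\gamma$. For each such $u$, almost all $t\geq u$ satisfy $\gamma_{t+1}<\gamma_u$ and hence $a(t)>u$. So $a(t)\to\infty$.

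Fix $s$ and follow $\max\{\gamma_s,\dots,\gamma_t\}$ as $t$ increases from $s$. It starts at $\gamma_s$ and its limit is at least $\gamma$. It can grow in the step from $t$ to $t+1$ only if $a(t)\le s$, and then by at most $w_t$. Hence $\gamma-\gamma_s\le W(s)$. Now \eqref{eq:sign} and Lemma \ref{key}(a) give $\limsup_s r_s\le q$.\qed

\subsection{Proof of Theorem \ref{diff}}
This deduction is essentially the one in \cite{BLP}. For (a) and (b), take a rational $p$ strictly between $q$ and $r$, and use \eqref{eq:sign} with $p$ in place of $q$. If $q>r$, then $p\alpha_s-\beta_s<p\alpha-\beta$ for almost all $s$, so $p\alpha-\beta$ is left-c.e. Adding $(q-p)\alpha$ gives (a), by Lemma \ref{sum}. If $q<r$, then $\beta-p\alpha$ is \lce in the same way. Adding $(p-q)\alpha$ shows that $\beta-q\alpha$ is \lce and random, which is (b).

For (c), suppose that $r$ is rational and that $\delta=r\alpha-\beta$ is random. Put $\delta_s=r\alpha_s-\beta_s$. As in \cite{RZ}, the closed intervals with endpoints $\delta_s,\delta_{s+1}$ form a Solovay test, so $\delta_s$ eventually stays on one side of $\delta$. Hence $e\delta$ is \lce for some $e\in\{1,-1\}$. By (a) for the pair $e\delta,\alpha$, there is a positive integer $k$ such that $ke\delta-\alpha$ is left-c.e. But
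\[
ke\delta-\alpha=ke\big((r-e/k)\alpha-\beta\big)
\]
is \rce and random, by (b) if $e=1$ and by (a) if $e=-1$. This is a contradiction.

Finally, if $\beta$ is random, then $1/r_s$ is bounded by Theorem \ref{limit} with $\alpha$ and $\beta$ interchanged. So $r>0$.\qed

\section{Proof of Lemma \ref{key}}\label{sec:key}

\subsection{Proof idea}
We give each weight $w_t$ a set of measure $cw_t$, placed as far to the left as possible above $\alpha_t$. We require this set to avoid only the sets placed since stage $a(t)$. That is enough to keep the weights which are present at a common stage $s$ apart. Since $\alpha$ is random, only finitely many of the sets contain it, and since $a(t)\to\infty$, these are eventually ignored. From then on the point $\alpha$ is always available and never taken, so every new set lies to its left. The weights present at a late stage $s$ must therefore fit side by side into $[\alpha_s,\alpha)$, however large $c$ is.

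\subsection{Construction}
Let $c$ be a positive rational and let $a:\Nat\to\Nat$ be any computable function. At stage $t$, call a real \emph{free} if it belongs to
\[
F_t=[\alpha_t,\infty)\setminus\bigcup_{a(t)\le u<t}I_u .
\]
Define $I_t=F_t\cap[\alpha_t,b_t)$, where $b_t\ge\alpha_t$ is least such that this set has measure $cw_t$.

By induction, $F_t$ consists of a ray and finitely many bounded intervals, all closed on the left, open on the right, and with rational endpoints. So $b_t$ exists and is rational, $I_t$ is a finite union of such intervals, and the construction is effective uniformly in $c$.

\subsection{Verification}
Suppose that $T$ and $s\ge T$ satisfy
\begin{equation}\label{eq:hyp}
\alpha\notin I_u\ \text{ for all }u\ge T,\qquad\text{and}\qquad a(t)\ge T\ \text{ for all }t\ge s.
\end{equation}
Let $t\ge s$. Then $\alpha$ is free at stage $t$, because $\alpha\geq\alpha_t$ and $a(t)\ge T$. But $\alpha\notin I_t$, because $t\ge T$. So $b_t\le\alpha$, and therefore $I_t\subseteq[\alpha_s,\alpha)$.

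Moreover, the sets $I_t$ with $a(t)\le s\le t$ are pairwise disjoint. Indeed, if $u<t$ are two such indices, then $a(t)\le s\le u<t$, so no point of $I_u$ is free at stage $t$. Adding up their measures, we obtain
\begin{equation}\label{eq:pack}
c\sum_{t\,:\,a(t)\le s\le t}w_t\ \le\ \alpha-\alpha_s .
\end{equation}

For clause (a), note that the sets $I_t$ form a Solovay test, since their measures sum to $c\sum_t w_t$. So the first condition in \eqref{eq:hyp} holds for some $T$. Since $a(t)\to\infty$, the second holds for all sufficiently large $s$. Thus $W(s)\le(\alpha-\alpha_s)/c$ for almost all $s$. As $c$ was arbitrary, (a) follows.

For clause (b), let $a$ be constantly $0$, fix an integer $N>\sum_t w_t$, and run the construction with $c=2^{-k}/N$ for each $k$. The unions $V_k$ of the interiors of the resulting sets $I_t$ form a \ml test, so $\alpha\notin V_k$ for some $k$. Being irrational, $\alpha$ lies in none of the sets $I_t$ built for this $k$. Hence \eqref{eq:hyp} holds with $T=0$ for every $s$, and \eqref{eq:pack} gives (b).\qed

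\end{document}
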